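\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{\sf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The Serial Gaussian CEO Problem with Many Agents:\\ Decoding and Re-binning along a Long Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the serial version of the quadratic Gaussian CEO problem. Each of $L$ agents on a line observes a source in independent unit variance noise and passes one rate limited message to the next agent. We determine the optimal performance of long lines under two kinds of rate constraint. When every link has rate $R$, the optimal distortion is within a factor $1+o(1)$ of that of a single encoder holding all $L$ observations, uniformly in $R$. When the total rate is constrained, distortion $D$ costs $(1+o(1))\frac{1}{2D}\ln\frac1D$ nats. The known scheme, which requantizes the estimate at every hop, loses an unbounded factor in the first setting and a factor of two in the second. Our per-link scheme bins descriptions for a better informed node further down the line, which decodes and re-bins them. The sum rate converse follows from a sharp bound on the information needed to carry a running sum. We end with an extension to the sum of $L$ independent sources, of whose variance only a fraction $\min\{1,2R/\ln L\}$, to first order, can reach the end of the line.
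\end{abstract}

\section{Introduction}\label{sect:1}
The CEO problem was introduced by Berger, Zhang and Viswanathan~\cite{BZV}. Many agents observe one source through independent noises and report to a central decoder over separate links. In the quadratic Gaussian case with unit noise variance, Viswanathan and Berger~\cite{VB} showed that the total rate needed for a small distortion $D$ is of order $1/D$, and Oohama~\cite{Oohama} found the exact rate, which behaves as $1/(2D)$. In~\cite{DW}, Draper and Wornell posed the \emph{serial} version shown in Figure~\ref{fig1}, where the agents form a cascade and only the last one reaches the CEO. In their scheme, each agent decodes the incoming description, combines it with its own observation and requantizes the result. Cuff, Su and El Gamal~\cite{CSE} gave inner and outer bounds for a cascade with two encoders. Yang, Grover and Kar~\cite{YGK} treated sums of independent sources over lines and trees, with bounds that meet as the distortion tends to zero in a fixed network. To our knowledge, no counterpart of the results in~\cite{VB,Oohama} has been found for the serial network, and it has not been known whether requantizing at every hop is close to optimal on a long line.

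\begin{figure}[h]
\[
\begin{array}{ccccccccc}
X+Z_1&&X+Z_2&&&&X+Z_L&&\\
\downarrow&&\downarrow&&&&\downarrow&&\\
\fbox{Node 1}&\xrightarrow{\ R_1\ }&\fbox{Node 2}&\xrightarrow{\ R_2\ }&\cdots&\xrightarrow{R_{L-1}}&\fbox{Node $L$}&\xrightarrow{\ R_L\ }&\fbox{CEO}\to\hat X
\end{array}
\]
\caption{Serial CEO setting.}\label{fig1}
\end{figure}

We use an idea from the work of Chia, Permuter and Weissman~\cite{CPW} on a two-hop cascade whose middle node has better side information than its end node. They showed that the source should bin its description for the middle node alone. The middle node can decode whatever is meant for the end node, and it then re-bins the codeword for the second link.

We apply this idea in one step of our per-link scheme: descriptions that are already complete travel in a form binned for Node $L$, which decodes them and re-bins them for the CEO. This leaves spare rate on all the earlier links, and the agents use it to average their noise. In another step, the running sum of the observations is itself kept only as a bin index. Each agent can update this index without decoding it, and a later, better informed node decodes it. This halves the rate of a running sum. With these two steps and a new converse, we settle the many-agent serial problem to first order, under a per-link constraint and under a sum rate constraint.

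We borrow several other ideas. Adding bin indices without decoding goes back to K\"orner and Marton~\cite{KM}, and was carried over to Gaussian sources in~\cite{KP}. Modulo quantizers are used for mean estimation with side information in~\cite{MST}. Handling a few coordinates at a time is a standard way to save memory in streaming; see~\cite{DS}. The closest earlier work on the converse side is by Braverman, Garg and Woodruff~\cite{BGW}. They proved that a streaming algorithm for the majority of $L$ bits carries $\Omega(\log L)$ information per step. From them we take the ideas of tracking the conditional mean of the running sum and of splitting the information by the age of the samples. The test functions we use are different, and they give the exact constant.

Section~\ref{sect:2} defines the problem. Section~\ref{sect:3} contains the main results, their converses and a comparison with requantization. Section~\ref{sect:4} extends the results to sums of independent sources, and Section~\ref{sect:5} lists what remains open. The achievability proofs are completed in the Appendix.

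\section{Problem Definition}\label{sect:2}
Logarithms are natural and rates are in nats. Bold letters denote sequences of length $n$, and we write
\[
\ip{\mathbf U}{\mathbf V}=\frac1n\E\sum_{i=1}^nU_iV_i,\qquad \|\mathbf U\|^2=\ip{\mathbf U}{\mathbf U}.
\]
The source $\bX$ is i.i.d.\ $N(0,\sigma^2)$. Node $k$ observes $\bY_k=\bX+\bZ_k$, where $\bZ_1,\ldots,\bZ_L$ are i.i.d.\ $N(0,1)$ sequences, independent of each other and of $\bX$. Other noise variances are covered by scaling. We let $v_k=(1/\sigma^2+k)^{-1}$ be the mean square error in estimating $X$ from $k$ observations. The constants $C$ and $L_0$, and those implied by $O(\cdot)$, depend only on $\sigma^2$.

An $(n,R_1,\ldots,R_L,D)$ code consists of $L$ encoders and a decoder,
\begin{align*}
M_k&=f_k(M_{k-1},\bY_k)\in[1:e^{nR_k}],\quad k=1,\ldots,L,\\
\hat\bX&=g(M_L),
\end{align*}
where $M_0$ is a constant, such that $\|\bX-\hat\bX\|^2\le D$. The tuple $(R_1,\ldots,R_L,D)$ is \emph{achievable} if for every $\epsilon>0$ an $(n,R_1+\epsilon,\ldots,R_L+\epsilon,D+\epsilon)$ code exists for some $n$.

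\subsection{Per-link constraint}
Let $D_L(R)$ be the infimum of the distortions achievable with $R_1=\cdots=R_L=R$. The benchmark is one encoder that sees all $L$ observations and has a link of rate $R$ to the CEO. Its distortion is~\cite{WolfZiv}
\[
D^{c}_L(R)=\sigma^2e^{-2R}+v_L(1-e^{-2R}).
\]

\subsection{Sum rate constraint}
Let $R_{\rm sum}(D)$ be the infimum of $R_1+\cdots+R_L$ over all $L$ and all achievable tuples with distortion $D$. As in~\cite{VB,Oohama}, the number of agents is not limited.

\section{Main Results}\label{sect:3}
Theorem~\ref{thm1} treats the per-link constraint and Theorem~\ref{thm2} the sum rate constraint. After each theorem we outline the coding scheme and prove the converse. Complete achievability proofs are in the Appendix.

\subsection{Serial CEO with a per-link constraint}
\begin{theorem}[Distortion of a long line]\label{thm1}
For all $L\ge L_0$ and all $R\ge0$,
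\begin{equation}\label{eq:ratio}
D_L^c(R)\le D_L(R)\le\Big(1+C\,\frac{\ln\ln L}{\ln L}\Big)D_L^c(R).
\end{equation}
More precisely,
\begin{align}
D_L(R)&\le\sigma^2e^{-2R}+\frac{C\ln L}{(1-e^{-2R})L}&&\text{for }R>0,\label{eq:low}\\
D_L(R)&\le\sigma^2e^{-2R}+\frac1L\Big(1+C\,\frac{\ln\ln L}{\ln L}\Big)&&\text{for }R\ge\tfrac12\ln L-\ln\ln L.\label{eq:high}
\end{align}
\end{theorem}

For fixed $R$, the distortion tends to $\sigma^2e^{-2R}$, as if the last node knew $X$. At the other extreme, distortion $(1+o(1))/L$ is reached exactly when $R-\frac12\ln L\to\infty$. This is the rate needed merely to describe $X$ to that accuracy.

\noindent\textit{Sketch of Achievability}

Split the $n$ coordinates into $O(\ln L)$ batches. A run of consecutive nodes adds up its observations on one batch. The last node of the run quantizes the resulting estimate at rate $R$, and bins the codeword for Node $L$, whose side information is $\bY_L$. The bin indices need a rate strictly below $R$. The difference is enough to carry the running sum of the next batch. Node $L$ decodes all the codewords and re-bins them for the CEO. Since the CEO has no side information, this means sending their full indices. This gives~\eqref{eq:low}.

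For~\eqref{eq:high}, nearly every node must contribute to nearly every coordinate. A sum of $L$ observations has a range of order $L$ and must be kept to about unit precision, which would take $\ln L$ nats. Instead, the nodes keep it modulo a number slightly above $\sqrt L$, which takes about $\frac12\ln L$ nats. The last $o(L)$ nodes then run the batch scheme. Their own average is accurate enough to decode the sum from its residue.

\begin{IEEEproof}[Proof of Converse]
The message $M_L$ is a function of $(\bY_1,\ldots,\bY_L)$. Let $\bar\bX=\E[\bX|\bY_1,\ldots,\bY_L]$, which is i.i.d.\ $N(0,\sigma^2-v_L)$. By orthogonality and the Gaussian distortion-rate function,
\[
\|\bX-\hat\bX\|^2=v_L+\|\bar\bX-\hat\bX\|^2\ge v_L+(\sigma^2-v_L)e^{-2R}=D^c_L(R).
\]
\end{IEEEproof}

We next ask how much rate the whole line must spend.

\subsection{Serial CEO with a sum rate constraint}
\begin{theorem}[Minimum sum rate]\label{thm2}
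For all sufficiently small $D$,
\[
\frac1{2D}\Big(\ln\frac1D-C\Big)\le R_{\rm sum}(D)\le\frac1{2D}\Big(\ln\frac1D+8\ln\ln\frac1D+C\Big).
\]
\end{theorem}

Compared with the parallel network of~\cite{Oohama}, the serial network therefore costs a factor $(1+o(1))\ln(1/D)$ in total rate. The lower bound holds for every block length, while the upper bound is attained with $n=1$.

\noindent\textit{Sketch of Achievability}

About $1/D$ nodes add their rounded observations modulo a number slightly above $D^{-1/2}$. Each of their links has rate about $\frac12\ln(1/D)$. A much shorter run of nodes then forms an ordinary sum, which serves as the side information for decoding the residue. The rate spent by this run is negligible.

The converse rests on the following lemma.

\begin{lemma}[Cost of a running sum]\label{lem1}
Let $\bZ_1,\ldots,\bZ_L$ be independent $N(0,I_n)$ vectors, independent of a random variable $\bX$. Let $M_0$ be constant, and let each $M_k$ be a finite valued function of $(M_{k-1},\bX,\bZ_k)$. Define
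\[
\bS_k=\bZ_1+\cdots+\bZ_k,\qquad \bA_k=\E[\bS_k|M_k,\bX],\qquad j_k=\|\bA_k\|^2.
\]
Then
\[
\frac1n\sum_{t=1}^LH(M_t|\bX)\ge\frac{j_L}2(\ln j_L-3).
\]
\end{lemma}

\begin{IEEEproof}
Put $\bS_k=\bA_k=0$ and $j_k=0$ for $k\le0$. We may assume $j_L>0$.

\emph{Second moments.} Fix $1\le s\le t$. The vector $\bA_t$ is a function of $(M_{s-1},\bX,\bZ_s,\ldots,\bZ_t)$. The conditional mean of $\bS_{s-1}$ given these variables is $\bA_{s-1}$, because $\bZ_s,\ldots,\bZ_t$ are independent of $(\bX,\bZ^{s-1})$. Hence
\begin{equation}\label{eq:proj}
\ip{\bS_{s-1}}{\bA_t}=\ip{\bA_{s-1}}{\bA_t},\qquad \ip{\bZ_s}{\bA_{s-1}}=0 .
\end{equation}
Write $c_s=\ip{\bZ_s}{\bA_t}$, so that $\sum_{s=1}^tc_s=\ip{\bS_t}{\bA_t}=j_t$. Then~\eqref{eq:proj} gives
\begin{equation}\label{eq:incr}
\|\bA_t-\bA_{s-1}\|^2=j_t+j_{s-1}-2\sum_{r<s}c_r=j_{s-1}-j_t+2\sum_{r=s}^tc_r .
\end{equation}
Taking $s=t$ in~\eqref{eq:proj}, we also get $j_t=\ip{\bA_{t-1}+\bZ_t}{\bA_t}\le\sqrt{(j_{t-1}+1)j_t}$. Thus
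\begin{equation}\label{eq:step}
j_t\le j_{t-1}+1 .
\end{equation}

\emph{Weights.} Let $\omega_0=1/2$ and $\omega_{a+1}=\omega_a-\omega_a^2$. Since $1/\omega_{a+1}=1/\omega_a+1/(1-\omega_a)$, we have $0<\omega_a\le1/(a+2)$. By telescoping,
\begin{equation}\label{eq:tail}
\sum_{a\ge b}\omega_a^2=\omega_b .
\end{equation}

\emph{One link.} The term $I(M_t;\bZ_s|\bX,\bZ^{s-1})$ is the expected divergence from $N(0,I_n)$ of the law of $\bZ_s$ given $(M_t,\bX,\bZ^{s-1})$. A law with mean $\mu$ has divergence at least $|\mu|^2/2$, and $|\mu|^2\ge2\mu\cdot\phi-|\phi|^2$ for every $\phi$. So for any square integrable function $\boldsymbol\phi$ of $(M_t,\bX,\bZ^{s-1})$,
\begin{equation}\label{eq:dv}
\frac2nI(M_t;\bZ_s|\bX,\bZ^{s-1})\ge2\ip{\bZ_s}{\boldsymbol\phi}-\|\boldsymbol\phi\|^2 .
\end{equation}
We choose $\boldsymbol\phi=\omega_{t-s}(\bA_t-\bA_{s-1})$. This is allowed because $M_{s-1}$ is a function of $(\bX,\bZ^{s-1})$. Then
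\begin{align*}
\frac2nH(M_t|\bX)&\ge\frac2n\sum_{s=1}^tI(M_t;\bZ_s|\bX,\bZ^{s-1})\\
&\stackrel{(a)}{\ge}\sum_{s=1}^t\Big[2\omega_{t-s}c_s-\omega_{t-s}^2\Big(j_{s-1}-j_t+2\sum_{r=s}^tc_r\Big)\Big]\\
&=2\sum_{r=1}^tc_r\Big(\omega_{t-r}-\sum_{s=1}^r\omega_{t-s}^2\Big)+\sum_{a=0}^{t-1}\omega_a^2(j_t-j_{t-a-1})\\
&\stackrel{(b)}{=}2\omega_tj_t+\sum_{a=0}^{t-1}\omega_a^2(j_t-j_{t-a-1})\\
&\stackrel{(c)}{\ge}\sum_{a\ge0}\omega_a^2(j_t-j_{t-a-1}).
\end{align*}
Step (a) uses \eqref{eq:proj}, \eqref{eq:incr} and~\eqref{eq:dv}. In step (b), the coefficient of every $c_r$ equals $\omega_t$ by~\eqref{eq:tail}. In step (c), the added terms with $a\ge t$ sum to $\omega_tj_t$.

\emph{All links.} Summing over $t$, the differences telescope, and~\eqref{eq:tail} gives
\[
\frac2n\sum_{t=1}^LH(M_t|\bX)\ge\sum_{a\ge0}\omega_a^2\sum_{b=0}^aj_{L-b}=\sum_{b\ge0}\omega_b\,j_{L-b}.
\]
Let $j=j_L$ and $B=\lceil j\rceil$. By~\eqref{eq:step}, $j_{L-b}\ge j-b$ for $b<B$, and all the $j_k$ are nonnegative. Since $b\,\omega_b\le1$, the right side is at least $j\sum_{b<B}\omega_b-j$. Finally, $-\ln(1-x)\le x+x^2$ on $[0,1/2]$, so
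\[
\sum_{b<B}\omega_b\ge\sum_{b<B}\Big(\ln\frac{\omega_b}{\omega_{b+1}}-\omega_b^2\Big)\ge\ln\frac{B+2}2-\frac12\ge\ln j-2 .
\]
This proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Converse]
The messages of an $(n,R_1,\ldots,R_L,D)$ code satisfy the assumptions of Lemma~\ref{lem1}, and $H(M_t|\bX)\le nR_t$. It remains to bound $j_L$ from below. We do this by the van Trees argument.

Let $\boldsymbol\xi=\bX/\sigma^2-\bA_L$. Since $\E[\bA_L|\bX]=0$,
\[
\ip{\bX}{\boldsymbol\xi}=1,\qquad\|\boldsymbol\xi\|^2=1/\sigma^2+j_L .
\]
With $\bar\bX=v_L\sum_k\bY_k$ as before, we have $\bX/\sigma^2-\bS_L=(\bX-\bar\bX)/v_L$. This vector is orthogonal to every function of the observations. Because $\hat\bX$ is a function of $M_L$,
\[
\ip{\hat\bX}{\boldsymbol\xi}=\ip{\hat\bX}{\bX/\sigma^2-\bS_L}=0 .
\]
The Cauchy--Schwarz inequality now gives
\[
1=\ip{\bX-\hat\bX}{\boldsymbol\xi}^2\le D\,(1/\sigma^2+j_L),
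\]
that is, $j_L\ge j:=1/D-1/\sigma^2$. The function $x(\ln x-3)$ is increasing for $x\ge e^2$. Hence, for small $D$,
\[
\sum_{k=1}^LR_k\ge\frac j2(\ln j-3)\ge\frac1{2D}\Big(\ln\frac1D-C\Big).
\]
The bound is continuous in $D$, so it also holds for all achievable tuples.
\end{IEEEproof}

\subsection{Comparison with requantization at every hop}
Consider the scheme of~\cite{DW} with Gaussian test channels. The description on link $k$ is equivalent to $X$ plus Gaussian noise of variance $1/p_k$, where $p_0=0$ and $p_k<p_{k-1}+1$. The final distortion is $(1/\sigma^2+p_L)^{-1}$. With binning against $Y_{k+1}$, link $k$ needs the rate
\[
\frac12\ln(1+v_1p_k)+\frac12\ln\frac{p_{k-1}+1}{p_{k-1}+1-p_k},
\]
and the last link needs more. Every hop with $p_k\ge p_{k-1}$ therefore has
\[
R_k\ge\ln p_k+\tfrac12\ln v_1 .
\]
Under a per-link constraint, the distortion is thus at least $(1/\sigma^2+e^R/\sqrt{v_1})^{-1}$ for every $L$. This floor is of order $e^{-R}$, whereas Theorem~\ref{thm1} gives the limit $\sigma^2e^{-2R}$.

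For the sum rate, note that $p_k$ passes each integer up to $p_L$ at a different hop. The scheme thus spends at least $\frac1D(\ln\frac1D-O(1))$ nats, which is twice the optimum in Theorem~\ref{thm2}.

\section{Sum of Independent Sources over a Long Cascade}\label{sect:4}
Lemma~\ref{lem1} also applies to the line network of~\cite{CSE,YGK}. Here Node $k$ observes $\bZ_k$ alone, and the last receiver estimates $\bS_L=\sum_k\bZ_k$. Codes are defined as in Section~\ref{sect:2}. When every link has rate $R$, we write the optimal distortion as $L(1-\rho_L(R))$. Thus $\rho_L(R)$ is the fraction of the variance that can be recovered.

\begin{theorem}[Recoverable fraction of a sum]\label{thm3}
Uniformly over $R\ge1/\ln L$,
\[
\rho_L(R)=\Big(1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big)\min\Big\{1,\frac{2R}{\ln L}\Big\}.
\]
\end{theorem}

For fixed $R$, the recoverable fraction decays like $2R/\ln L$. Requantizing at every hop with Gaussian test channels recovers a variance of at most $e^{2R}-1$, which is a fraction of order $1/L$.

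\begin{IEEEproof}[Converse]
Apply Lemma~\ref{lem1} with $\bX$ constant. The best estimate of $\bS_L$ is $\bA_L$, with distortion $L-j_L$, and $j_L(\ln j_L-3)\le2LR$. If $j_L\le L/\ln^2L$, then $j_L/L\le2R/\ln L$. Otherwise,
\[
\frac{j_L}L\le\frac{2R}{\ln L-2\ln\ln L-3}.
\]
In both cases $j_L\le L$.
\end{IEEEproof}

\begin{IEEEproof}[Achievability]
We use the binned counter of the Appendix with $K=m=L$, $X=0$ and no parking. It has rate $w=\frac12\ln L+O(\ln\ln L)$. Its sum $T$ differs from $\sum_kZ_k$ by rounding errors of total variance at most $L/(4\ell^2)$. Moreover, $|T|<W/2$ except with probability $2e^{-\ell^6/16}$. The representative of the residue closest to zero therefore has mean square error at most $L/\ell^2$ for large $L$.

Run this counter on a fraction $\min\{1,R/w\}$ of the coordinates, and estimate the others by zero. Then $\rho_L(R)\ge(1-\ell^{-2})\min\{1,R/w\}$.
\end{IEEEproof}

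\section{Conclusion}\label{sect:5}
We found the first order behavior of the serial Gaussian CEO problem with many agents. Under a per-link constraint, a long cascade performs as well as a centralized encoder at every rate. Under a sum rate constraint, distortion $D$ costs $\frac1{2D}\ln\frac1D$ nats to first order. In both cases, the scheme uses binning for a better informed node downstream, which decodes on behalf of the rest of the line. The converse technique also gave the recoverable fraction of a sum of independent sources.

These results are asymptotic, and we have not determined the rate-distortion region for a fixed number of agents. Two lower order questions also remain. For fixed $R$, we place $D_L(R)-\sigma^2e^{-2R}$ only between the orders $1/L$ and $(\ln L)/L$. The bounds of Theorem~\ref{thm2} differ by a term of order $\frac1D\ln\ln\frac1D$.

\appendices
\section{Achievability proofs}
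The schemes below use random rounding and random codebooks. Their rates do not depend on this randomness and the distortion is an expectation, so some fixed realization does at least as well.

\subsection{Counters}
Counters act on each coordinate separately. Let $Q_s(y)$ be $y$ rounded at random to one of the two nearest multiples of $s$, in such a way that its mean is $y$. The rounding error lies in an interval of length $s$. Its variance is therefore at most $s^2/4$, and by Hoeffding's lemma it is sub-Gaussian with variance parameter $s^2/4$.

Fix a large integer $K$, and let
\[
\ell=\lceil\ln K\rceil,\qquad\Delta=1/\ell,\qquad\Gamma=\Delta\lceil\sqrt K\rceil,\qquad W=\ell^4\Gamma .
\]
\begin{itemize}
\item A \emph{full counter} run by $p$ nodes holds $U=\sum_kQ_1(Y_k)$ modulo $K^2$. Its rate is $2\ln K$.
\item A \emph{binned counter} run by $m$ nodes holds a sum $T$ modulo $W$. Initially $T=0$, and each of the $m$ nodes adds $Q_\Delta(Y_k)$. Its rate is $w=\ln(W/\Delta)=\ln(\ell^4\lceil\sqrt K\rceil)$.
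\item A binned counter is \emph{parked} by replacing $T$ with $Q_\Gamma(T)$. This can be done on the residue, because $W$ is a multiple of $\Gamma$. Until the next addition, its rate is only $w_0=\ln(W/\Gamma)=4\ln\ell$. Additions can resume at any time, because $\Gamma$ is a multiple of $\Delta$.
\end{itemize}

\begin{lemma}[Accuracy of counters]\label{lem2}
The following hold for all sufficiently large $K$.
\begin{enumerate}
\item From a full counter run by $p$ nodes, $1\le p\le K$, one can estimate $X$ with mean square error at most $2/p$.
\item Suppose a binned counter is run by $m$ nodes, $K/2\le m\le K$, and is parked at most twice. From it and a full counter run by $p=\lfloor K/\ell^3\rfloor$ other nodes, one can estimate $X$ with mean square error at most $(1+3/\ell^2)/m$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Given $X$, both $U-pX$ and $T-mX$ are sums of martingale differences. Their variances and sub-Gaussian parameters are at most $5p/4$ and $m(1+\Delta^2/4)+\Gamma^2/2$, respectively. Define the error events
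\begin{align*}
\mathcal E_1&=\{|X|>K/4\}\cup\{|U/p-X|\ge K/4\},\\
\mathcal E_2&=\{|T-mU/p|\ge W/2\}.
\end{align*}
The probability of $\mathcal E_1$ is at most $2e^{-K^2/(32\sigma^2)}+2e^{-K^2/40}$. In part 2, $T-mU/p$ is sub-Gaussian with parameter at most
\[
m(1+\Delta^2/4)+\Gamma^2/2+\frac{5m^2}{4p}\le4K\ell^3 .
\]
Since $W\ge\ell^3\sqrt K$, the probability of $\mathcal E_2$ is at most $2e^{-\ell^3/32}$.

Outside $\mathcal E_1$ we have $|U|<K^2/2$, so $U$ is determined by its residue. Outside $\mathcal E_1\cup\mathcal E_2$, the sum $T$ is the member of its residue class closest to $mU/p$. We use the decoded value of $U/p$ in part 1 and that of $T/m$ in part 2, clipped to $[-K,K]$.

When no error event occurs, $|X|\le K$ and clipping does not increase the error. The error events have probability smaller than any power of $1/K$. By the Cauchy--Schwarz inequality, they add $o(K^{-3})$ to the mean square error. Part 1 follows from $\E(U/p-X)^2\le5/(4p)$. Part 2 follows from $\Gamma^2\le4m/\ell^2$, which gives $\E(T/m-X)^2\le(1+9/(4\ell^2))/m$.
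\end{IEEEproof}

\subsection{Decoding and re-binning at Node $L$}
Suppose a node holds counter values for a batch of coordinates. Assume that these are i.i.d.\ across the batch and do not involve $\bY_L$. Let $X'$ be the conditional mean of $X$ given the counter values of one coordinate, and let $d=\E(X-X')^2$. For $R>0$, put
\[
\gamma=\frac{\sigma^2(1-e^{-2R})}{4(1+\sigma^2)}.
\]

\begin{lemma}\label{lem3}
Suppose $d\le\sigma^2/2$. Up to terms that vanish with the batch size, the node can select a codeword with the following properties.
\begin{enumerate}
\item Its index has rate $R$ and yields distortion at most $\sigma^2e^{-2R}+d$.
\item Node $L$ can recover the index from $\bY_L$ and a bin index of rate $R-\gamma$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We use the Wyner--Ziv code~\cite{Wyner}, \cite[Ch.~11]{EK}. For a test channel $V-X'-Y_L$, it has codebook rate $I(X';V)$ and bin rate $I(X';V|Y_L)$, and the codeword is recovered with probability tending to one.

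Let $P=\sigma^2-d$ be the variance of $X'$. Take $V=X'+N$, where $N$ is independent Gaussian noise of variance $P/(e^{2R}-1)$. Then $I(X';V)\le R$. The best linear estimate of $X'$ from $V$ has error $Pe^{-2R}$. By orthogonality, its error as an estimate of $X$ is $d+Pe^{-2R}$.

The covariance of $X'$ and $Y_L$ is $P$. So the best linear estimate of $X'$ from $Y_L$ has error $P(1-\theta)$, where $\theta=P/(1+\sigma^2)$. Hence
\begin{align*}
I(X';V|Y_L)&\le\tfrac12\ln\big(1+(1-\theta)(e^{2R}-1)\big)\\
&=R+\tfrac12\ln\big(1-\theta(1-e^{-2R})\big)\le R-\gamma,
\end{align*}
where the last step uses $P\ge\sigma^2/2$. As usual, $V$ and $Y_L$ are finely discretized. The reconstructions are then bounded, so decoding errors add a vanishing amount to the distortion.
\end{IEEEproof}

\subsection{Achievability proof of Theorem~\ref{thm1}}
We take $K=L$ throughout.

\emph{Proof of~\eqref{eq:low}.} Let $H=\lceil2\ln L/\gamma\rceil$ and $p=\lfloor(L-1)/H\rfloor$. If $p<4/\sigma^2$, then for a suitable $C$ the right side of~\eqref{eq:low} exceeds $\sigma^2$, and there is nothing to prove. Otherwise, split the coordinates into $H$ equal batches and the first $Hp$ nodes into $H$ runs of length $p$.
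\begin{itemize}
\item The nodes of run $h$ operate full counters on batch $h$. They forward the bin indices of the earlier batches.
\item The last node of run $h$ applies Lemma~\ref{lem3} to batch $h$. It sends the bin index and discards the counters.
\item Any remaining nodes before Node $L$ only forward.
\item Node $L$ decodes the $H$ codewords and sends their indices to the CEO.
\end{itemize}
The last link has rate $R$. Every other link has rate at most $(R-\gamma)+2\ln L/H\le R$. By Lemma~\ref{lem2}, $d\le2/p\le\sigma^2/2$, so Lemma~\ref{lem3} applies. Since $2/p=O(\ln L/(\gamma L))$, the bound~\eqref{eq:low} follows.

\emph{Proof of~\eqref{eq:high}.} In this range of $R$, the quantity $\gamma$ is bounded below by a positive constant. Let
\[
G=\Big\lfloor\frac{\ln L}{12\ln\ell}\Big\rfloor,\qquad p=\lfloor L/\ell^3\rfloor,
\]
and let $H=O(\ell)$ be the smallest multiple of $G$ with $H\ge2\ln L/\gamma$. Split the coordinates into $G$ equal groups, and split each group into $H/G$ equal batches. The scheme has two phases.

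The first phase consists of $G$ epochs, each with $\lfloor(L-1-Hp)/G\rfloor$ nodes. Every coordinate has a binned counter. The first node of epoch $g$ parks the counters of group $g$. All nodes of that epoch add their observations to the counters of the other groups. The rate on a link leaving any of these nodes is
\[
w-\frac{w-w_0}G\le\Big(\frac12\ln L+4\ln\ell+1\Big)-6\ln\ell\le R .
\]
Each counter receives
\[
m=(G-1)\Big\lfloor\frac{L-1-Hp}G\Big\rfloor=L\Big(1-O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big)
\]
observations.

The first node of the second phase parks all the counters, so no counter is parked more than twice. The second phase is the scheme used for~\eqref{eq:low}, with $H$ runs of length $p$ and two changes. The parked counters of a batch are forwarded until the end of its run. The last node of the run then forms $X'$ from both the binned and the full counter.

On every link of this phase, a batch is represented either by its bin index or by its parked counters, and at most one batch also has full counters. The rate is therefore at most
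\[
\max\{R-\gamma,\,w_0\}+\frac{2\ln L}H\le R,
\]
because $w_0\le R-\gamma$ for large $L$. The last link again has rate $R$. Lemma~\ref{lem2} gives $d\le(1+3/\ell^2)/m$, and Lemma~\ref{lem3} gives~\eqref{eq:high}.

\emph{Proof of the upper bound in~\eqref{eq:ratio}.} Note that $D_L^c(R)\ge\sigma^2e^{-2R}$. There are three cases.
\begin{itemize}
\item If $R<L^{-1/2}$, then $D_L(R)\le\sigma^2\le e^{2/\sqrt L}D^c_L(R)$.
\item If $L^{-1/2}\le R<\frac12\ln L-\ln\ln L$, then the second term of~\eqref{eq:low} is $O(1/\ln L)$ times the first.
\item If $R\ge\frac12\ln L-\ln\ln L$, then $v_L(1-e^{-2R})=(1-O(\ln^2L/L))/L$, and~\eqref{eq:high} gives the bound.
\end{itemize}

\subsection{Achievability proof of Theorem~\ref{thm2}}
Let $m$ be the smallest integer such that $(1+3/\ell^2)/m\le D$, where $K=m$ and $\ell=\lceil\ln m\rceil$. Then $m=(1+O(\ell^{-2}))/D$. Use $L=m+p$ nodes, with $p=\lfloor m/\ell^3\rfloor$.

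The first $m$ nodes run a binned counter. The last $p$ nodes forward it and run a full counter. The CEO receives both counters, so by Lemma~\ref{lem2} its distortion is at most $D$. The sum rate is
\begin{align*}
(m+p)\,w+2p\ln m&=m\Big(\frac12\ln m+4\ln\ell+O(1)\Big)\\
&=\frac1{2D}\Big(\ln\frac1D+8\ln\ln\frac1D+O(1)\Big),
\end{align*}
which completes the proof.

\end{document}
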